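\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title[Sharp upper Nitsche--Gr\"otzsch estimates]{Sharp upper Nitsche--Gr\"otzsch estimates\\ and extremal harmonic annulus mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
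Iwaniec, Kovalev and Onninen conjectured that a harmonic $K$-quasiconformal homeomorphism $A(1,s)\to A(1,S)$ satisfies $S\le\Phi_K(s)=\frac{K+1}{2}s-\frac{K-1}{2s}$. Kalaj, Liu and Zhu disproved this: the least possible dilatation $q_*$ is smaller than the radial value $\kappa=(S-s)/(S-s^{-1})$.

We determine the gap, up to absolute constants, for all $1<s<S$:
\[
\kappa-q_*\asymp\kappa(1-\kappa)\,\frac{S-s}{S}\left(\frac{\log s}{\log\frac{2sS}{S-s}}\right)^2 .
\]
For all sufficiently large $s$ and every $K$ we prove that $S<\frac{2\pi}{3\sqrt3}\Phi_K(s)$, and this factor is best possible. We also show that extremal mappings always exist, and that they need not be unique up to rotations.
\end{abstract}

\maketitle

\section{Background and motivation}

Write $A(1,s)=\{1<|z|<s\}$. An orientation-preserving harmonic homeomorphism $h$ of $A(1,s)$ onto $A(1,S)$ has the holomorphic second dilatation $\omega_h=\overline{h_{\bar z}}/h_z$, and it is $K$-quasiconformal when
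\[
\|\omega_h\|_\infty\le k=\frac{K-1}{K+1}.
\]
Let $\HH_K(s,S)$ be the class of such maps that preserve the order of the boundary circles. This last condition can be arranged by composing with $z\mapsto s/z$. We use \cite{Duren} and \cite{LV} for standard facts on harmonic and quasiconformal maps.

Quasiconformality alone gives Gr\"otzsch's bounds $s^{1/K}\le S\le s^K$. Harmonicity alone gives Nitsche's bound $2S\ge s+1/s$, proved by Iwaniec, Kovalev and Onninen \cite{IKO11}. In \cite{IKO12} these authors found the sharp lower bound for $S$ under both hypotheses, and proposed an upper one.

\begin{conjecture}[\cite{IKO12}, Conjecture 1.8]
If $\HH_K(s,S)\ne\emptyset$, then
\[
S\le\Phi_K(s)=\frac{K+1}2s-\frac{K-1}{2s}.
\]
\end{conjecture}

The radial map $\frac{K+1}2z-\frac{K-1}{2\bar z}$ gives equality. For $1<s<S$, let $q_*(s,S)$ be the infimum of $\|\omega_h\|_\infty$ over all the classes $\HH_K(s,S)$. The conjecture says that $q_*$ equals
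\[
\kappa=\kappa(s,S)=\frac{S-s}{S-s^{-1}}.
\]
Kalaj, Liu and Zhu \cite[Theorem 3.3]{KLZ} recently showed that $q_*<\kappa$ for every pair $1<s<S$. Their theorem does not estimate the gap, and we know of no general upper bound for $S$ in the literature other than Gr\"otzsch's. They ask \cite[Problem 6.1]{KLZ} for the value of $q_*$, and whether extremal maps exist and are unique up to rotations. We prove three results on this problem.

First, we find the order of the gap in the whole range (Theorem~\ref{thm:main}):
\begin{equation}\label{eq:main}
\kappa-q_*(s,S)\asymp\kappa(1-\kappa)\,\frac{S-s}{S}\left(\frac{\log s}{\log\frac{2sS}{S-s}}\right)^2,\qquad 1<s<S.
\end{equation}
Here $\asymp$ means that the ratio lies between two positive absolute constants. For example, if $s$ is fixed and $S\downarrow s$, the gap has order $\kappa^2/\log^2(1/\kappa)$.

Second, we find the sharp correction of the conjecture for wide annuli (Theorem~\ref{thm:wide}). There is an absolute $s_1$ such that
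\begin{equation}\label{eq:wide}
S<\frac{2\pi}{3\sqrt3}\,\Phi_K(s)
\end{equation}
whenever $s\ge s_1$ and $\HH_K(s,S)\neq\emptyset$. The factor $2\pi/(3\sqrt3)=1.209\ldots$ cannot be lowered.

Third, extremal maps always exist (Lemma~\ref{lem:exist}), but uniqueness fails (Theorem~\ref{thm:nonunique}). For instance, for every large $s$ there are two inequivalent extremals at some $S=s+(\frac{36}5+o(1))/s$. This follows from an exact computation of the second term of $q_*$ near such pairs.

We do not obtain a closed formula for $q_*$. Nor do we prove \eqref{eq:wide} for all $s$; without a restriction on $s$ we prove it with the factor $7/3$.

The boundary reparametrization $\theta+t\sin m\theta$, and the observation that it is damped at the inner circle, are due to \cite{KLZ}. We optimize that construction, and our main work is to show that no other map does better in order of magnitude. The factor in \eqref{eq:wide} comes from Hall's sharp form of the Heinz inequality \cite{Hall}.

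Section~\ref{sec:first} compares a general map with the radial one. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two halves of \eqref{eq:main}. Section~\ref{sec:wide} treats wide annuli and Section~\ref{sec:non} non-uniqueness. Section~\ref{sec:end} states what remains open.

\section{The radial model and the first Fourier mode}\label{sec:first}

From now on $K>1$, $L=\log s$, $z=e^{x+i\theta}$ and $D=-i\partial_\theta$. The letters $c,C$ denote positive absolute constants. For a function $w$ of $\theta$, we write $\av w$ for its mean, $w_n$ for its Fourier coefficients and $\|w\|_p$ for its normalized $L^p$ norm.

The radial map is $R(x)e^{i\theta}$, where $R(x)=\cosh x+K\sinh x$. Put $\Phi=\Phi_K(s)=R(L)$ and
\[
\delta=1-\frac s\Phi=\frac{(K-1)\sinh L}{\Phi},\qquad
\Theta=\frac{\delta L}{L+\log(2/\delta)},\qquad
\Lambda=\frac{\Phi}{\sinh L}=K+\coth L .
\]
On $[0,L]$ the quotient $R'/R$ decreases from $K$ to a number $\tau_0$, and
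\begin{equation}\label{eq:tau0}
\tau_0=\coth L-\frac1{\Phi\sinh L}=1+\frac{K-1}{s\Phi},\qquad
1-\frac{\tau_0}K=\Bigl(1+\frac1K\Bigr)\delta .
\end{equation}

\subsection{Boundary values}

A map $h\in\HH_K(s,S)$ extends to a homeomorphism of the closed annuli. Write
\[
h(e^{i\theta})=u=e^{i\phi},\qquad h(se^{i\theta})=Sv=Se^{i\psi},\qquad f=\phi-\theta,\qquad g=\psi-\theta .
\]
The functions $F=zh_z$ and $G=\omega_hF$ are holomorphic, $F$ has no zeros by Lewy's theorem, and
\[
h_x=F+\overline G,\qquad Dh=F-\overline G .
\]
Since $u$ and $v$ have bounded variation, $Dh$ has bounded $L^1$ means. As $(1-k)|F|\le|Dh|$, both $F$ and $G$ lie in the Hardy class $H^1$. Hence $h_x$ and $Dh$ have boundary limits a.e.\ and in $L^1$, and $\phi,\psi$ are absolutely continuous. (Compare \cite{Pav} for the disk.)

Let $\Omega_K$ be the closed disk with diameter $[1/K,K]$. It has center $a=(K+1/K)/2$ and radius $b=(K-1/K)/2$, and is given by
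\begin{equation}\label{eq:disk}
(\im\tau)^2\le(K-\re\tau)(\re\tau-1/K).
\end{equation}
The inequality $|G|\le k|F|$ says exactly that $h_x=\tau Dh$ with $\tau\in\Omega_K$. On the inner circle put
\[
N=h_x=u\phi'\tau=u(r+iy),\qquad d=K\phi'-r,
\]
with $r,y$ real, and let $\alpha=1-K^{-2}$. Since $\re\tau-1/K\le\alpha\re\tau$, we have
\begin{equation}\label{eq:ryd}
r\ge\phi'/K,\qquad d\ge0,\qquad y^2\le\alpha rd,\qquad \|N\|_1\le K.
\end{equation}
Separation of variables gives
\begin{equation}\label{eq:fourier}
Sv_n=u_n\cosh nL+T_nN_n,\qquad T_n=\int_0^L\cosh nx\dd x .
\end{equation}
If $\cA,\cB$ are the Fourier multipliers with symbols $A_n=1/T_n$ and $B_n=\cosh(nL)/T_n$, then
\begin{equation}\label{eq:DN}
N=S\cA v-\cB u,\qquad h_x|_{x=L}=S\cB v-\cA u .
\end{equation}
Note that $|n|\le B_n\le|n|+1/L$. Finally, $\xi=e^{if}(\tau-a)/b$ satisfies $|\xi|\le1$, and
\begin{equation}\label{eq:xi}
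N=aDu+be^{i\theta}\phi'\xi,\qquad
Sv_n=(\cosh nL+a\sinh nL)u_n+bT_n(\phi'\xi)_{n-1}.
\end{equation}

\subsection{Three lemmas}

The conjecture becomes true when $S$ is replaced by $S|v_1|$. To measure the defect, set
\[
U=\av{1-\cos f},\qquad V=\av{\phi'(1-\re\xi)},\qquad Y=\phi'\im\xi,
\]
and let $\mu=\cosh L+a\sinh L$ and $\nu=b\sinh L$. Then $\mu+\nu=\Phi$ and $\nu\le\mu$.

\begin{lemma}\label{lem:first}
We have
\begin{equation}\label{eq:E}
E:=\Phi-S\re v_1=\mu U+\nu V,\qquad \av d\sinh L\le2E,
\end{equation}
and $E=0$ only for the radial map. For $j\ne0$,
\begin{gather*}
u_{1+j}=i(\sin f)_j+O(U),\qquad(\phi'\xi)_j=ij(\sin f)_j+iY_j+O(U+V),\\
|(\sin f)_j|^2\le U,\qquad|Y_j|^2\le(1+C|j|\sqrt U)V .
\end{gather*}
\end{lemma}

\begin{proof}
The identity is the real part of \eqref{eq:xi} for $n=1$. If $E=0$, then $u=e^{i\theta}$ and $N=Ke^{i\theta}$, so $h$ is the radial map. Next,
\[
d=b\phi'\bigl(1-\re(\xi e^{-if})\bigr)\le2b\phi'\bigl[(1-\re\xi)+(1-\cos f)\bigr].
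\]
Since $f'(1-\cos f)$ is the derivative of a periodic function, $\av{\phi'(1-\cos f)}=U$. This proves \eqref{eq:E}.

We also get $\|f'-(\sin f)'\|_1\le\av{(\phi'+1)(1-\cos f)}=2U$. Thus $(\phi')_j=ij(\sin f)_j+O(U)$, and both expansions follow. As $\sin f$ is real, $2|(\sin f)_j|^2\le\|\sin f\|_2^2\le2U$. Lastly, $|Y_j|=\av{Y\cos(j\theta+\theta_0)}$ for some $\theta_0$, and $(\im\xi)^2\le2(1-\re\xi)$. The Cauchy--Schwarz inequality with weight $\phi'$ gives $|Y_j|^2\le V(1+|(\phi')_{2j}|)$.
\end{proof}

The subharmonicity of $|h|^\alpha$ in the next lemma is due to Koji\'c and Pavlovi\'c \cite{KP}.

\begin{lemma}\label{lem:barrier}
The function $|h|^\alpha$ is subharmonic, and almost everywhere
\[
r\le r_*:=\frac{S^\alpha-1}{\alpha L},\qquad K\psi'\ge\frac{1-S^{-\alpha}}{\alpha L}.
\]
Moreover, $\phi'$ is essentially bounded above and away from zero.
\end{lemma}

\begin{proof}
For $\rho=|h|$, harmonicity gives
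\[
\Delta\rho^\beta=\beta\rho^{\beta-2}\bigl(\rho^2|\nabla\arg h|^2+(\beta-1)|\nabla\rho|^2\bigr).
\]
Also $K^{-1}|\nabla\rho|\le\rho|\nabla\arg h|\le K|\nabla\rho|$. So $\rho^\beta$ is subharmonic for $\beta=\alpha$ and for $\beta=1-K^2$. It therefore lies below the linear function of $x$ with the same boundary values. Compare derivatives at the ends, where $\rho_x=r$ for $x=0$ and $\rho_x\le KS\psi'$ for $x=L$. The first exponent gives the displayed bounds, and the second a positive lower bound for $r$. Finally, $r/K\le\phi'\le Kr$.
\end{proof}

Put $\sigma=3\sqrt3/(2\pi)$. The next lemma is Hall's inequality \cite{Hall}; see also \cite[Chapter 4]{Duren}. We need a term that is usually discarded, so we include a proof by Hall's method.

\begin{lemma}\label{lem:hall}
Every orientation-preserving circle homeomorphism $v=e^{i\psi}$ satisfies
\[
|v_1|^2+|v_{-1}|^2+2\sigma|v_0|^2\ge\sigma^2+\frac\sigma4|v_3|^2 .
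\]
\end{lemma}

\begin{proof}
Nonnegative angles $t_i$ with sum $2\pi$ satisfy $\sum(1-\cos t_i)\le9/2$. Indeed, merging two angles whose sum is at most $\pi$ does not decrease the left side. This reduces the claim to three angles, where it reads $|1+e^{it_1}+e^{i(t_1+t_2)}|^2\ge0$. Hence
\[
I(t)=\av{1-\cos(\psi(\cdot+t)-\psi)}-\frac{9t}{4\pi}=1-\frac{9t}{4\pi}-\sum_n|v_n|^2\cos nt
\]
satisfies $I(t)+I(t')\le0$ whenever $0\le t'\le t$ and $t+t'=2\pi/l$ with $l\in\mathbb N$. For such pairs $\int_{t'}^tI\le0$. Given $0<t\le2\pi/3$, the choice $l=\lfloor2\pi/t\rfloor$ makes $t'\le t/3$. By iteration, $\int_0^tI\le0$.

Let $w(t)=\frac{2\sqrt3}\pi\cos(t-\frac\pi6)$ on $[0,2\pi/3]$. Each of its superlevel sets is an interval that starts at $0$ or is centered at $\pi/6$. Therefore $\int wI\le0$, that is,
\[
\sum_n|v_n|^2\int_0^{2\pi/3}w(t)\cos nt\dd t\ge\int_0^{2\pi/3}w(t)\Bigl(1-\frac{9t}{4\pi}\Bigr)\dd t=\sigma^2 .
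\]
The integral on the left equals $1$ for $n=\pm1$, equals $2\sigma/(1-n^2)$ when $3\mid n$, and vanishes otherwise.
\end{proof}

By \eqref{eq:ryd} and \eqref{eq:fourier}, $S|v_n|\le\Phi$ for $|n|\le1$. So for every $h\in\HH_K(s,S)$,
\begin{equation}\label{eq:crude}
S\le\frac{\sqrt{2+2\sigma}}{\sigma}\,\Phi<\frac73\,\Phi .
\end{equation}

\section{A quantitative family of non-radial counterexamples}\label{sec:lower}

An oscillation of the outer boundary map with amplitude $t$ and frequency $m$ increases $S$ by a relative amount of order $t^2$. By \eqref{eq:tau0}, the outer circle allows $mt$ to be of order $\delta$. The inner circle requires $s^{-m}$ to be at most a power of $\delta$. Together these suggest $t\asymp\Theta$.

We use the degree lemma \cite[Lemma 3.2]{KLZ}. Suppose that a map is continuous on $\overline{A(1,s)}$, is $C^1$ with positive Jacobian inside, and sends the inner and outer circles homeomorphically, with degree one, onto $|w|=1$ and $|w|=S>1$. Then it is a diffeomorphism onto $A(1,S)$.

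\begin{lemma}\label{lem:crit}
Let $u,v$ be smooth orientation-preserving circle diffeomorphisms, let $S>1$, and let $h$ be harmonic with boundary values $u$ and $Sv$. If $\tau=h_x/Dh\in\Omega_K$ on both circles, then $h\in\HH_K(s,S)$.
\end{lemma}

\begin{proof}
The function $2F=(1+\tau)Dh$ has winding number one on both circles, so it has no zeros. The maximum principle gives $|G/F|\le k$, and the degree lemma applies.
\end{proof}

\begin{proposition}\label{prop:lower}
There is an absolute $c>0$ such that $\HH_K(s,S)\neq\emptyset$ whenever $\Phi\le S\le(1+c\Theta^2)\Phi$.
\end{proposition}

\begin{proof}
We choose first a small absolute $\varepsilon>0$ and then a large absolute $C_0\ge4$. Put
\[
m=\bigl\lceil C_0\bigl(1+L^{-1}\log(2/\delta)\bigr)\bigr\rceil,\qquad t=\varepsilon\delta/m\asymp\Theta ,
\]
and note that $mL\ge2$. Let $\Phi\le S\le(1+t^2/8)\Phi$. As in \cite{KLZ}, take
\[
u=e^{i\theta},\qquad v=e^{i(\theta+t\sin m\theta)}=\sum_jJ_je^{i(1+mj)\theta}.
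\]
The Bessel coefficients satisfy $J_0=1-t^2/4+O(t^4)$, $J_{-1}=-J_1$ and $|J_j|\le(t/2)^{|j|}$.

On the outer circle, \eqref{eq:tau0} and \eqref{eq:DN} give $h_x=Se^{i\theta}(\tau_0+O(mt))$, while $Dh=Se^{i\theta}(1+O(mt))$. Thus $\tau=\tau_0(1+O(\varepsilon\delta))$. For the metric $|\mathrm d\tau|/\re\tau$, the set $\Omega_K$ is the disk of radius $\log K$ about $1$. Since $\tau_0\ge1$ and $\log(K/\tau_0)\ge\delta$, we get $\tau\in\Omega_K$ for small $\varepsilon$.

On the inner circle, $\tau=S\sum_jJ_jA_{1+mj}e^{ijm\theta}-\coth L$. The symbol $A_n$ is even, and $-L<\partial_n\log A_n<0$ for $n>0$. Hence $0\le A_{m-1}-A_{m+1}\le2LA_{m-1}$. With $\eta=A_{m-1}\sinh L$, we obtain
\[
K-\re\tau=\Lambda\bigl[1-SJ_0/\Phi+O(\eta tL+\eta t^2)\bigr],\qquad|\im\tau|\le C\Lambda\eta t .
\]
For large $C_0$,
\[
mL\eta\le C(mL)^2e^{-(m-2)L}\le Ce^{-mL/4}\le\varepsilon^2\delta .
\]
Then $\eta L\le\varepsilon t$ and $\eta\le\varepsilon^2\delta$, so $\Lambda t^2/20\le K-\re\tau\le\Lambda t^2$. Since $K-1=\Lambda\delta$, also $\re\tau-1/K\ge\Lambda\delta/2$. Thus \eqref{eq:disk} holds for small $\varepsilon$, and Lemma~\ref{lem:crit} applies.
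\end{proof}

\begin{lemma}\label{lem:exist}
For $1<s<S$ the infimum $q_*(s,S)$ is attained. It is positive and continuous in $S$.
\end{lemma}

\begin{proof}
By repeated reflection, each $h\in\HH_K(s,S)$ extends to a $K$-quasiconformal map of the sphere that fixes $0$ and $\infty$ and has $|h(1)|=1$. Such maps form a compact family. A uniform limit is harmonic in $A(1,s)$ and maps the boundary circles onto the limiting circles. This gives attainment and lower semicontinuity. The annuli are not conformally equivalent, so $q_*>0$.

For upper semicontinuity, let $h$ be extremal. By Lemma~\ref{lem:barrier} and the formula $2F=(1+\tau)Dh$, each boundary point has a neighboring arc on which $\re(\zeta F)$ has a positive essential lower bound, for some constant $|\zeta|=1$. Since $F\in H^1$ is the Poisson integral of its boundary values and has no zeros, $\inf|F|>0$.

Let $h^o$ be harmonic with boundary values $0$ and $Sv$. Then $h^o$ is smooth up to the inner circle and $h-h^o$ is smooth up to the outer one. So $|\nabla h^o|/|F|$ is bounded. For small real $\varepsilon$, the map $h+\varepsilon h^o$ thus has positive Jacobian and dilatation at most $q_*+O(|\varepsilon|)$. By the degree lemma it is a diffeomorphism onto $A(1,(1+\varepsilon)S)$.
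\end{proof}

\section{The matching upper bound}\label{sec:upper}

We show that the outer boundary map of any counterexample is within $C\Theta$ of a rotation in $L^2$. Its high frequencies are controlled by a one-sided bound on $g'$, in the spirit of the Erd\H{o}s--Tur\'an inequality. Its low frequencies are controlled by the defect $E$.

In this section $h\in\HH_K(s,S)$ and $S\ge\Phi$. Rotate the target so that $\av g=0$, and put $Q=\|g\|_2$. By \eqref{eq:E} and \eqref{eq:crude},
\begin{equation}\label{eq:basic}
S-\Phi+E=S\av{1-\cos g}\le\tfrac12SQ^2,\qquad U\le CQ^2,\qquad L\av d\le SQ^2 .
\end{equation}
The function $Z=R^\alpha/\alpha$ has $Z'(0)=K$. By \eqref{eq:tau0}, $Z''=R^\alpha\bigl(1-(R'/KR)^2\bigr)\le4\delta\Phi$ on $[0,L]$. Consequently
\begin{equation}\label{eq:rstar}
L(r_*-K)\le S-\Phi+2\delta\Phi L^2 .
\end{equation}

\begin{lemma}\label{lem:oneside}
We have $g'\ge-C\delta$ a.e., and hence $\|g'\|_1+\|g\|_\infty\le C\delta$. For real $t$ and $m>0$,
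\begin{equation}\label{eq:tail}
\|g(\cdot+t)-g\|_2^2\le C\delta|t|Q,\qquad\sum_{|j|>m}\bigl(|g_j|^2+|v_{1+j}|^2\bigr)\le\frac{C\delta Q}m .
\end{equation}
\end{lemma}

\begin{proof}
Since $g'\ge-1$, for the first claim we may assume that $\delta$ is small, so that $\Phi\le2s$. If $L\le1$, we use $\tau_0L\le\log\Phi\le KL$. This gives $\alpha\log\Phi\le2(K-1)L\le C\delta$, and by Lemma~\ref{lem:barrier},
\[
\psi'\ge\frac{1-\Phi^{-\alpha}}{\alpha KL}\ge\Phi^{-\alpha}\frac{\log\Phi}{KL}\ge\Phi^{-\alpha}\frac{\tau_0}K\ge1-C\delta .
\]

If $L>1$, then $K-1\le C\delta$. The quasiconformal Schwarz lemma \cite{AVV,LV} states that a $K$-quasiconformal self-map $H$ of the unit disk with $H(0)=0$ satisfies $|H(z)|\le4^{1-1/K}|z|^{1/K}$. Applied to the reflected extension of $h$, it gives $|h|\le Se^{-\beta}$ on $x=L-1$, with $\beta=1-O(\delta)$. Comparing $|h|^\alpha$ with a linear function on $[L-1,L]$, we get $K\psi'\ge(1-e^{-\alpha\beta})/\alpha\ge1-C\delta$. This proves the first claim.

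The function $(g|g|)'=2|g|g'$ has mean zero and is at least $-C\delta|g|$. So its $L^1$ norm is at most $C\delta Q$. The inequality $(p-q)^2\le2\bigl|p|p|-q|q|\bigr|$ for real $p,q$ now gives the first estimate in \eqref{eq:tail}. The same estimate follows for $e^{ig}$. Averaging over $0\le t\le2/m$ and using Parseval's identity gives the second.
\end{proof}

The next lemma is what makes the constants uniform for thin annuli.

\begin{lemma}\label{lem:thin}
We have $Q\le C\sqrt\delta\,L$.
\end{lemma}

\begin{proof}
As $Q\le C\delta$, we may assume that $L\le\sqrt\delta$. It then suffices to prove $Q\le C\beta L$, where $\beta=\delta+L$. By \eqref{eq:crude}, $KL\le S\beta\le CKL$.

Let $\mathcal S$ and $\mathcal T$ have symbols $\sech nL$ and $\tanh(nL)/(nL)$. By the maximum principle for the mixed boundary problem, both are convolutions with probability measures. The kernel of $\mathcal S$ on $\mathbb R$ is $(2L)^{-1}\sech(\pi t/2L)$. Equation \eqref{eq:fourier} reads
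\begin{equation}\label{eq:sech}
S\,\mathcal Sv=u+L\,\mathcal TN .
\end{equation}
By Taylor's formula and \eqref{eq:tail}, $\av{\cos(t+g(\cdot+t)-g)}\ge\cos t-C\delta|t|Q$. Hence $\re\av{\bar v\,\mathcal Sv}\ge\sech L-C\delta LQ$. By \eqref{eq:ryd}, $|N|\le r+d/2$, so $\|N\|_1\le K-\av d/2$. Pair \eqref{eq:sech} with $\bar v$ and use $1+KL\le\Phi\sech L+KL^3/3$. The result is
\[
S-\Phi+L\av d\le CS\beta L(Q+L).
\]
Since $\|r_*-r\|_1=r_*-K+\av d$, this and \eqref{eq:rstar} give
\begin{equation}\label{eq:rd}
\av d+\|r_*-r\|_1\le CS\beta(Q+L),\qquad Lr_*\le CS\beta .
\end{equation}

Now $Kf'$ is the function $d-(r_*-r)$ minus its mean. Therefore $\|f'\|_1\le CL(Q+L)\le C\beta L$, and $u$ is uniformly within $C\beta L$ of a multiple of $e^{i\theta}$. Also, by \eqref{eq:ryd} and \eqref{eq:rd},
\[
L^2\|N-r_*u\|_2^2\le L^2r_*\bigl(\|r_*-r\|_1+\av d\bigr)\le CS^2\beta^2L(Q+L).
\]
Inserting these two facts in \eqref{eq:sech}, we get
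\[
\sum_{n\ne1}|v_n|^2\sech^2nL\le C\beta^2L(Q+L).
\]
Together with \eqref{eq:tail} for $m=1/L$, this yields $1-|v_1|^2\le C\beta^2L^2+C\beta LQ$.

It remains to see that $Q^2\le C(1-|v_1|^2)$, which compares the variances of $g$ and $e^{ig}$. This is clear if $g$ has oscillation at most $\pi$. Otherwise the range of $g$ contains an interval $[p,p+3]$. Since $g$ is periodic and $g'\ge-1$, it takes values in each of $[p,p+1]$ and $[p+2,p+3]$ on a set of length at least $1$. Then $1-|v_1|^2\ge c$, while $Q\le C$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M(s,K)$ be the supremum of those $S$ for which $\HH_K(s,S)\ne\emptyset$. For all $s>1$ and $K>1$,
\begin{equation}\label{eq:M}
c\,\Theta^2\le\frac{M(s,K)}{\Phi_K(s)}-1\le C\,\Theta^2 .
\end{equation}
Moreover, \eqref{eq:main} holds for all $1<s<S$.
\end{theorem}

\begin{proof}
We estimate the low frequencies of $g$, deduce that $Q\le C\Theta$, and then pass from $M$ to $q_*$.

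\emph{Low frequencies.} Suppose that $\delta\le1/2$, and let $m\ge1$ be an integer. Write $X\preceq X'$ for $|X|\le Ce^{CmL}X'$. Then $S\preceq1$ and $(K-1)L\preceq\delta$. Gr\"otzsch's bound gives
\[
\alpha Lr_*=S^\alpha-1\le S\alpha KL\le2S(K-1)L\preceq\delta .
\]
Put $\varepsilon=\sqrt\delta\,LQ$, so that $Q^2\le C\varepsilon$ by Lemma~\ref{lem:thin}. From \eqref{eq:ryd} and \eqref{eq:basic},
\begin{equation}\label{eq:y}
L\|y\|_2\preceq\sqrt\delta\,Q,\qquad
L\|e^{if}(iy-d)-iy\|_1\le L\av d+\sqrt{2U}\,L\|y\|_2\preceq\varepsilon .
\end{equation}
The function $f'|\sin f|$ has mean zero, and $Kf'\le r_*-K+d$. So \eqref{eq:basic} and \eqref{eq:rstar} give
\begin{equation}\label{eq:cos}
KL\|(\cos f)'\|_1\le2(S-\Phi+2\delta\Phi L^2)\|\sin f\|_1+2L\av d\preceq\varepsilon .
\end{equation}

Since $N=KDu+u(iy-d)$, equation \eqref{eq:fourier} becomes
\[
Sv_n=R(nL)u_n+T_n\bigl(e^{if}(iy-d)\bigr)_{n-1}.
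\]
Let $1\le j\le m$ and $n=1\pm j$. Then $T_n\preceq L$, $R(nL)\preceq K$ and $R(nL)\preceq1+KLj$. By \eqref{eq:basic} and \eqref{eq:cos}, both $S(\cos g)_j$ and $R(nL)(\cos f)_j$ are $\preceq\varepsilon$. Using \eqref{eq:y}, and conjugating the equation when $n=1-j$, we obtain
\begin{equation}\label{eq:pair}
S(\sin g)_j-R(nL)(\sin f)_j-T_ny_j\preceq\varepsilon,\qquad n=1\pm j .
\end{equation}
We subtract these two relations. Here
\[
R(L+jL)-R(L-jL)=2R'(L)\sinh jL\ge2KjL,
\]
and $T_{1+j}-T_{1-j}=2\int_0^L\sinh x\sinh jx\dd x\preceq jL^3$. Hence $K(\sin f)_j\preceq L^2|y_j|+\varepsilon/(jL)$. Returning to \eqref{eq:pair}, we find
\[
(\sin g)_j\preceq L|y_j|+\frac{\varepsilon}{jL}=L|y_j|+\frac{\sqrt\delta\,Q}j .
\]
Now square and sum over $j$. Using \eqref{eq:y}, \eqref{eq:tail} and $\|g-\sin g\|_2\le C\delta^2Q$, we get
\begin{equation}\label{eq:close}
Q^2\le C_1e^{C_1mL}\delta Q^2+\frac{C\delta Q}m
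\end{equation}
with an absolute constant $C_1$.

\emph{Proof of \eqref{eq:M}.} Let $C_2$ be a large absolute constant. If $\log(1/\delta)\ge C_2\max(1,L)$, take $m=\lfloor\log(1/\delta)/(2C_1L)\rfloor$. The first term on the right of \eqref{eq:close} is then at most $Q^2/2$, so $Q\le C\delta/m\le C\Theta$. In the remaining case, either $L\ge1$ and $\Theta\asymp\delta$, or $L<1$ and $\Theta\asymp L$. Then $Q\le C\Theta$ by Lemma~\ref{lem:oneside} or Lemma~\ref{lem:thin}. Thus \eqref{eq:basic} and \eqref{eq:crude} give the upper bound in \eqref{eq:M}. The lower bound is Proposition~\ref{prop:lower}.

\emph{Proof of \eqref{eq:main}.} Fix $1<s<S$, and let $K_*\le K_0$ correspond to $k=q_*$ and $k=\kappa$. Then $\Phi_{K_0}(s)=S$. Let $\delta_0=1-s/S$ and $\Theta_0$ be the values of $\delta$ and $\Theta$ at $K_0$. Since $\Theta$ increases with $K$, Lemma~\ref{lem:exist} and \eqref{eq:M} give $S-\Phi_{K_*}\le CS\Theta_0^2$.

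Conversely, define $K$ by $\Phi_K=(1-c'\Theta_0^2)S$, with a small absolute $c'>0$. Then $\delta\ge\delta_0/2$ and $\Theta\ge\Theta_0/4$, so $K_*\le K$ by Proposition~\ref{prop:lower}. Therefore
\[
K_0-K_*=\frac{S-\Phi_{K_*}}{\sinh L}\asymp\frac{S\Theta_0^2}{\sinh L}=(K_0-1)\frac{\Theta_0^2}{\delta_0}.
\]
As $\Theta^2\le\delta$, \eqref{eq:M} at $K_*$ also gives $K_0-K_*\le C(K_*-1)$. So $K_*\asymp K_0$, and
\[
\kappa-q_*=\frac{2(K_0-K_*)}{(K_0+1)(K_*+1)}\asymp\kappa(1-\kappa)\frac{\Theta_0^2}{\delta_0}.
\]
This is \eqref{eq:main}.
\end{proof}

\section{The sharp factor for wide annuli}\label{sec:wide}

By Theorem~\ref{thm:main}, the ratio $M/\Phi$ stays away from $1$ when $s$ and $K$ are both large. The best outer boundary maps then approach a step function onto an equilateral triangle, for which $v_1=\sigma$. A circle homeomorphism can have $|v_1|<\sigma$. We must show that the defect $E$ outweighs any such gain.

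For a Lipschitz circle homeomorphism $u$, differentiation of the Poisson integral gives, a.e.,
\begin{equation}\label{eq:douglas}
\re(\bar u\,|D|u)(\theta)=\frac1{2\pi}\int_0^{2\pi}\left|\frac{u(\theta)-u(t)}{e^{i\theta}-e^{it}}\right|^2\dd t>0 ,
\end{equation}
where $|D|$ has symbol $|n|$. The following inequality is the boundary form of the area contraction theorem of Koh and Kovalev \cite{KK}.

\begin{lemma}\label{lem:KK}
If $u=e^{i\phi}$ is a Lipschitz orientation-preserving circle homeomorphism, then $\sum n|n||u_n|^2\ge1$.
\end{lemma}

\begin{proof}
The sum equals $\av{\phi'\re(\bar u|D|u)}$. This is the integral of the integrand in \eqref{eq:douglas} against the probability measure $\mathrm d\phi(\theta)\dd t/4\pi^2$. The logarithm of the integrand has integral zero, because
\[
\int\log|u(\theta)-u(t)|\dd\phi(\theta)=0=\int\log|e^{i\theta}-e^{it}|\dd t .
\]
Apply Jensen's inequality.
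\end{proof}

\begin{theorem}\label{thm:wide}
There is an absolute $s_1$ such that \eqref{eq:wide} holds whenever $s\ge s_1$ and $\HH_K(s,S)\ne\emptyset$. Moreover,
\[
\lim_{s,K\to\infty}\frac{M(s,K)}{\Phi_K(s)}=\frac{2\pi}{3\sqrt3}.
\]
\end{theorem}

\begin{proof}
We first construct almost extremal maps. We then exclude a sequence violating \eqref{eq:wide}, by a limiting argument followed by a second-order computation.

\emph{Sharpness.} Fix $1<\gamma<1/\sigma$. The step function equal to $e^{2\pi ij/3}$ on $|\theta-2\pi j/3|<\pi/3$ has first coefficient $\sigma$. Approximate it by $v=e^{i\psi}$, with $\psi$ smooth and odd, $\psi'>0$ and $\psi-\theta$ of period $2\pi/3$, so that $0<\gamma v_1<1$. Then $v_0=v_{-1}=0$. Take $u=e^{i\theta}$ and $S=\gamma\Phi$, and let $s,K\to\infty$.

By \eqref{eq:DN}, on the inner circle $\tau/K\to\gamma v_1\in(0,1)$ uniformly. On the outer circle $\tau\to|D|v/Dv$ uniformly, and this limit has positive real part by \eqref{eq:douglas}. So eventually $\tau\in\Omega_K$ on both circles, and $M\ge\gamma\Phi$ by Lemma~\ref{lem:crit}.

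\emph{The limit of a violating sequence.} Suppose that $S\ge\Phi/\sigma$ along a sequence of maps with $s\to\infty$. Rotate so that $v_1\ge0$, and put
\[
c_n=Sv_n/\Phi,\qquad\varepsilon^2=E/\Phi=1-c_1 .
\]
The $c_n$ are bounded by \eqref{eq:crude}, and $\varepsilon>0$ by Lemma~\ref{lem:first}. By \eqref{eq:M} and $\delta\le1-1/K$, the number $K$ stays away from $1$. Pass to a subsequence with
\[
k\to k_0\in(0,1],\qquad 1/K\to\iota\in[0,1),\qquad c_{\pm1}\to\gamma_{\pm1}.
\]
Since $|c_0|\le(1+KL)/\Phi\to0$, Lemma~\ref{lem:hall} shows that $X=(|\gamma_1|^2+|\gamma_{-1}|^2)^{1/2}\ge1$.

By Lemma~\ref{lem:barrier}, $u$ is Lipschitz. Let $W=S\cA v=N+\cB u$. Squaring and integrating $|N-aDu|\le b|Du|$, with $a^2-b^2=1$, gives
\begin{equation}\label{eq:energy}
\|W\|_2^2+\sum_n(B_n^2+n^2+2anB_n)|u_n|^2\le2\re\av{\bar u(\cB+aD)W}\le2\|(\cB+aD)W\|_1 .
\end{equation}
We have $\sum n^2|u_n|^2=\|\phi'\|_2^2\ge1$ and $\sup_n|n|(B_n-|n|)\to0$. By Lemma~\ref{lem:KK}, the sum in \eqref{eq:energy} is at least $2(1+a)(1-o(1))$.

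Next, $W_n=\Lambda c_nA_n\sinh L$ and $|W_0|\le K+1/L$. Also $B_0\to0$ and $(a-1)/(a+1)=k^2$. Hence
\[
\frac{(\cB+aD)W}{(1+a)(K+1)}\longrightarrow P:=\gamma_1e^{i\theta}-k_0^2\gamma_{-1}e^{-i\theta}
\]
uniformly. Divide \eqref{eq:energy} by $(K+1)^2=2K(1+a)$. In the limit,
\[
X^2+\iota\le(1+\iota)\|P\|_1\le(1+\iota)\|P\|_2\le(1+\iota)X .
\]
Since $X\ge1$, this forces $X=1$ and equality throughout. Thus $|P|$ is constant, so $\gamma_1\gamma_{-1}=0$. The Rad\'o--Kneser--Choquet theorem gives $|v_{-1}|\le|v_1|$. We conclude that $\gamma_1=1$, that is, $\varepsilon\to0$.

\emph{Second order.} We have $\mu/\Phi\to1/(1+k_0)$ and $\nu/\Phi\to k_0/(1+k_0)$, so $U,V=O(\varepsilon^2)$. Put $p=(\sin f)_2$. Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:cost}
|p|^2+k_0|Y_2|^2\le(1+k_0+o(1))\varepsilon^2 .
\end{equation}
Insert the expansions of that lemma in \eqref{eq:xi} for $n=0,-1,3$. We get $c_0=o(\varepsilon)$ and
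\begin{align*}
(1+k_0)\,\overline{c_{-1}}&=i\bigl[(k_0^2+2k_0)p-k_0Y_2\bigr]+o(\varepsilon),\\
(1+k_0)\,\frac{3\sinh L}{\sinh3L}\,c_3&=i\bigl[(3+2k_0)p+k_0Y_2\bigr]+o(\varepsilon).
\end{align*}
On the other hand, Lemma~\ref{lem:hall} and $\sigma S\ge\Phi$ give
\begin{equation}\label{eq:contra}
|c_{-1}|^2\ge(2-o(1))\varepsilon^2+\frac\sigma4|c_3|^2 .
\end{equation}
In particular $c_3=O(\varepsilon)$. As $L\to\infty$, it follows that $k_0Y_2=-(3+2k_0)p+o(\varepsilon)$. Therefore $|c_{-1}|=(k_0+3)|p|+o(\varepsilon)$, and \eqref{eq:cost} becomes $(4+9/k_0)|p|^2\le(1+o(1))\varepsilon^2$. Since $k_0\le1$, we get $|c_{-1}|^2\le(\frac{16}{13}+o(1))\varepsilon^2$. This contradicts \eqref{eq:contra}.
\end{proof}

\section{Non-uniqueness of the extremal mappings}\label{sec:non}

The best frequency increases as $S$ decreases to $s$. For wide annuli we show that it does so by jumps, and that two extremals coexist at a jump.

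Fix an integer $n\ge1$, and for $\lambda>0$ put
\[
\Gamma_n(\lambda)=\max\Bigl\{\frac1{(n+1)^2}-\frac1\lambda,\ \frac1{(n+2)^2}\Bigr\},\qquad
\lambda_n=\frac{(n+1)^2(n+2)^2}{2n+3}.
\]
The two entries agree at $\lambda=\lambda_n$. In the next two lemmas we work along an arbitrary sequence with $s\to\infty$ and $ks^{2n}\to\lambda$. Implied constants may depend on the fixed parameters. Note that $\delta\sim k$, $a=1+O(k^2)$ and $b=2k+O(k^3)$.

For $h\in\HH_K(s,S)$, write the boundary values of the dilatation as $\omega_h(se^{i\theta})=k\sum_j\omega_je^{ij\theta}$. Then $\sum|\omega_j|^2\le1$. The numbers $|\omega_j|$ are unchanged by rotations of the source and target.

\begin{lemma}\label{lem:up}
If $h\in\HH_K(s,S)$ and $S\ge\Phi$, then
\[
\frac{S-\Phi}{k^2\Phi}\le\sum_{j\ge n}\frac{|\omega_j|^2}{(j+1)^2}-\frac{|\omega_n|^2}\lambda+o(1).
\]
\end{lemma}

\begin{proof}
Normalize $\av g=0$. By Lemma~\ref{lem:oneside}, \eqref{eq:basic} and $\nu\sim ks$,
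\[
\|g'\|_1+\|g\|_\infty=O(k),\qquad U=O(k^2),\qquad V=O(k),\qquad S=s(1+O(k)).
\]
On the outer circle, $\|F-Se^{i\theta}\|_1=O(kS)$. So there $G_{j+1}=kS(\omega_j+O(k))$, uniformly in $j$. On the inner circle $2F=(1+\tau)Du$, so $F_{-j-1}=O((j+1)k)$ for $j\ge0$. On the outer circle this coefficient is multiplied by $s^{-j-1}$. From $Dh=F-\overline G$ we get, uniformly in $j\ge0$,
\[
(j+1)|v_{-j-1}|=k(|\omega_j|+o(1)).
\]
Also $v_0=O(kL/s)=o(k)$ by \eqref{eq:xi}. Since $g$ is real and $e^{ig}=1+ig+O(k^2)$,
\begin{equation}\label{eq:gain}
\av{1-\cos g}=\sum_{l\le0}|v_l|^2+O(k^3)=k^2\sum_{j\ge0}\frac{|\omega_j|^2}{(j+1)^2}+o(k^2).
\end{equation}

On the inner circle, $G_{j+1}=ks^{-j}(\omega_j+O(k))$ and $2\overline G=(a-1)Du+be^{i\theta}\phi'\xi$. For $0\le j\le n$, Lemma~\ref{lem:first} therefore gives
\[
s^{-j}|\omega_j|=|(\phi'\xi)_{-j-2}|+O(k)\le\sqrt V+O(k).
\]
So $\omega_j\to0$ for $0\le j<n$, and $E/S\ge\nu V/S\ge k^2|\omega_n|^2/\lambda-o(k^2)$. Combine this with \eqref{eq:gain} and the identity in \eqref{eq:basic}.
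\end{proof}

To attain this bound, the inner boundary map must be perturbed too.

\begin{lemma}\label{lem:down}
If $0<\gamma<\Gamma_n(\lambda)$ and $S=(1+\gamma k^2)\Phi$, then eventually $\HH_K(s,S)\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose $j\in\{n,n+1\}$ such that $\Gamma:=\Gamma_n(\lambda)=(j+1)^{-2}-\ell$, where $\ell=\lim1/(ks^{2j})$. Fix $0<\varrho<1$ with $\varrho^2\Gamma>\gamma$. Put
\[
m=j+2,\qquad t=\frac{2\varrho k}{j+1},\qquad\psi=\theta+t\sin m\theta,\qquad\phi=\theta+f .
\]
Here $f$ is a real trigonometric polynomial with frequencies $\pm m,\pm2m$ and coefficients $O(k^{3/2})$, chosen below.

On the outer circle, \eqref{eq:DN} and $\tau_0=1+o(k)$ give $\tau=1-2\varrho ke^{-im\theta}+o(k)$. This eventually lies in $\Omega_K$.

On the inner circle, the Bessel expansion and $\Lambda\to2$ give $e^{-i\theta}S\cA v=\Lambda+w$, where
\[
w=2k^2\Bigl(\gamma-\frac{\varrho^2}{(j+1)^2}\Bigr)+w_-e^{-im\theta}+w_+e^{im\theta}+o(k^2).
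\]
The numbers $w_\pm$ are real, $w_-\sim-2\varrho ks^{-j}=O(k^{3/2})$ and $w_+=o(w_-)$. Expanding $\tau=(S\cA v-\cB u)/Du$ to first order, we find
\[
\tau=K+w-i\sum_l\beta_lf_le^{il\theta}+O(k^3),\qquad\beta_l=B_{1+l}+K(1+l).
\]
For $l=m,2m$ we have $\beta_l\to2(1+l)$ and $\beta_{-l}\to0$. Define $f$ by
\[
i(\beta_m-\beta_{-m})f_m=w_-+w_+,\qquad i(\beta_{2m}-\beta_{-2m})f_{2m}=2\varrho^2\ell k^2 .
\]
The first choice cancels the contribution of $w_\pm$ to $\re\tau$ exactly. We obtain
\begin{align*}
K-\re\tau&=2k^2(\varrho^2\Gamma-\gamma)+4\varrho^2\ell k^2\sin^2m\theta+o(k^2),\\
(\im\tau)^2&=\bigl(2w_-\sin m\theta+o(k^{3/2})\bigr)^2=16\varrho^2\ell k^3\sin^2m\theta+o(k^3).
\end{align*}
Since $\re\tau-1/K\sim4k$, inequality \eqref{eq:disk} eventually holds. Apply Lemma~\ref{lem:crit}.
\end{proof}

\begin{theorem}\label{thm:nonunique}
Let $n\ge1$. If $s\to\infty$ and $\kappa s^{2n}\to\lambda\in(0,\infty)$, then
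\begin{equation}\label{eq:second}
q_*(s,S)=\kappa-\bigl(\Gamma_n(\lambda)+o(1)\bigr)\kappa^2 .
\end{equation}
For every sufficiently large $s$ there is $S=s+(\lambda_n+o(1))s^{1-2n}$ with two extremal maps, both preserving the order of the boundary circles, that do not differ by rotations of the source and target.
\end{theorem}

\begin{proof}
For any $K$,
\[
\frac S{\Phi_K}-1=\frac{(\kappa-k)(s-1/s)}{(1-\kappa)(s-k/s)}.
\]
Defining $K$ by $S=(1+\gamma k^2)\Phi_K$ and applying Lemma~\ref{lem:down}, we get $q_*\le\kappa-(\gamma+o(1))\kappa^2$ for every $0<\gamma<\Gamma_n(\lambda)$. By \eqref{eq:main}, $q_*\sim\kappa$. So Lemma~\ref{lem:up} applies to any extremals, with $k=q_*$, and gives
\[
\frac{\kappa-q_*}{\kappa^2}\le\Bigl(\frac1{(n+1)^2}-\frac1\lambda\Bigr)|\omega_n|^2+\frac{|\omega_{n+1}|^2}{(n+2)^2}+\frac{1-|\omega_n|^2-|\omega_{n+1}|^2}{(n+3)^2}+o(1).
\]
This proves \eqref{eq:second}.

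It also shows that $|\omega_n|^2+|\omega_{n+1}|^2\to1$, that $|\omega_n|\to0$ if $\lambda<\lambda_n$, and that $|\omega_n|\to1$ if $\lambda>\lambda_n$. Along subsequences, $\omega_h(se^{i\theta})/k$ converges in $L^2$ to a function $pe^{in\theta}+p'e^{i(n+1)\theta}$ with $|p|^2+|p'|^2=1$. This function is bounded by $1$, so $|p|+|p'|\le1$ and $pp'=0$. Thus, even when $\lambda=\lambda_n$, the only possible limit points of $|\omega_n|$ are $0$ and $1$.

Fix $0<\eta<1$, and let $I$ be the interval of those $S$ with $|\kappa s^{2n}-\lambda_n|\le\eta$. Since the sequences above were arbitrary, the following holds for all large $s$. Every extremal with $S\in I$ has $|\omega_n|\le1/3$ or $|\omega_n|\ge2/3$. The first case occurs at the left end of $I$ and the second at the right end.

Let $I_0$ and $I_1$ be the sets of $S\in I$ that admit an extremal of the first and of the second kind. By Lemma~\ref{lem:exist} and the compactness used in its proof, extremals for convergent values of $S$ subconverge to an extremal. The number $ks^{-n}\omega_n$ is a Laurent coefficient of $\omega_h$, so it passes to the limit. Hence $I_0$ and $I_1$ are closed. They are nonempty and cover $I$, so they meet. At a common point there are two extremals with different values of $|\omega_n|$. Since $\eta$ is arbitrary and $S-s\sim\kappa s$, the theorem follows.
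\end{proof}

\section{Concluding interpretation}\label{sec:end}

The conjectured quantity $\Phi_K(s)$ bounds the first Fourier coefficient of the outer boundary map. The radius $S$ can exceed it only through oscillation of that map, and the largest possible relative excess has order $\Theta^2$. A single sine wave already attains this order. The sharp factor for wide annuli is approached by maps close to a triangular step function.

The upper bounds apply to minimal graphs over $A(1,S)$ with slope at most $\sqrt{K^2-1}$ and conformal modulus $\log s$, whether single-valued or vertical-periodic. Indeed, their horizontal projections are harmonic and $K$-quasiconformal \cite[Section 5]{KLZ}.

Inequality \eqref{eq:wide} holds for $s\ge s_1$. By \eqref{eq:M} it also holds when $s$ or $K$ is close to $1$. Our arguments do not cover the remaining range.

\begin{problem}
Is $M(s,K)<\frac{2\pi}{3\sqrt3}\Phi_K(s)$ for all $s>1$ and $K>1$?
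\end{problem}

\begin{thebibliography}{99}

\bibitem{AVV} G. D. Anderson, M. K. Vamanamurthy and M. Vuorinen, \emph{Conformal Invariants, Inequalities, and Quasiconformal Maps}, Wiley, 1997.

\bibitem{Duren} P. Duren, \emph{Harmonic Mappings in the Plane}, Cambridge University Press, 2004.

\bibitem{Hall} R. R. Hall, On an inequality of E. Heinz, \emph{J. Analyse Math.} 42 (1982/83), 185--198.

\bibitem{IKO11} T. Iwaniec, L. V. Kovalev and J. Onninen, The Nitsche conjecture, \emph{J. Amer. Math. Soc.} 24 (2011), 345--373.

\bibitem{IKO12} T. Iwaniec, L. V. Kovalev and J. Onninen, Doubly connected minimal surfaces and extremal harmonic mappings, \emph{J. Geom. Anal.} 22 (2012), 726--762.

\bibitem{KLZ} D. Kalaj, J. Liu and J.-F. Zhu, On an Iwaniec--Kovalev--Onninen conjecture for harmonic quasiconformal annulus mappings, arXiv:2609.29795 (2026).

\bibitem{KK} N.-T. Koh and L. V. Kovalev, Area contraction for harmonic automorphisms of the disk, \emph{Bull. Lond. Math. Soc.} 43 (2011), 91--96.

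\bibitem{KP} V. Koji\'c and M. Pavlovi\'c, Subharmonicity of $|f|^p$ for quasiregular harmonic functions, with applications, \emph{J. Math. Anal. Appl.} 342 (2008), 742--746.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

\bibitem{Pav} M. Pavlovi\'c, Boundary correspondence under harmonic quasiconformal homeomorphisms of the unit disk, \emph{Ann. Acad. Sci. Fenn. Math.} 27 (2002), 365--372.

\end{thebibliography}

\end{document}
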